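\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\newcommand{\eps}{\varepsilon}

\title{A Robust Impossibility for AMM Mechanism Design\\ with Market Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A batch automated market maker (AMM) executes all the orders of a block together. Zhang, Xia, Shi, Zhang, Han, and Li recently showed that, without fair sequencing, no deterministic and anonymous batch AMM with exact settlement is both incentive compatible (IC) and weakly locally efficient (wLE). Their proof needs orders in both directions, exact incentives, and budgets far above the pool's reserves.

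We show that the obstruction is more basic. No deterministic IC mechanism with exact settlement can even promise to fill \emph{market orders}, those that accept any price. This holds without anonymity and when all orders, real or fake, trade in the same direction. It also survives relaxing IC, exact settlement, and the filling of market orders by an absolute constant. Under wLE, we further prove impossibility for every nonlinear concave curve, and with arbitrarily small budgets if the curve is strictly concave.

Two mechanisms mark the limits of these results. The first shows that the constant cannot be arbitrary. The second concerns randomization: our main theorem extends to randomized mechanisms if budgets bind in expectation, but it fails if they bind in every realization.
\end{abstract}

\section{Introduction}

An automated market maker (AMM) trades two tokens, $X$ and $Y$, out of a pool, at prices fixed by a public curve. A constant-product pool with reserves $(x_0,y_0)$, for instance, pays
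\[
F(y)=\frac{x_0\,y}{y_0+y}
\]
units of $X$ for $y$ units of $Y$. Each trade worsens the price of the next one in the same direction. Whoever builds a block can therefore profit by placing its own orders around those of others, a prominent form of miner extractable value (MEV).

Chan, Wu, and Shi~\cite{CWS} proposed to address MEV by mechanism design. Their AMM processes a block as one batch and \emph{settles exactly}: the pool ends on its curve, and the users receive all that it pays out. If the consensus layer sequences orders by arrival time, their mechanism is \emph{incentive compatible} (IC), so nobody gains by misreporting or by submitting orders under Sybil identities. It also satisfies \emph{weak local efficiency} (wLE)~\cite{LSZ}: an order that accepts the initial price is left unfilled only if it has no use for the final marginal price.

Zhang, Xia, Shi, Zhang, Han, and Li~\cite{ZXS} proved that this fails without fair sequencing, even if no order can be censored. No deterministic, anonymous, individually rational mechanism with exact settlement satisfies both IC and wLE. In their proof, a seller of $Y$ inflates its order and buys back the excess through a fake order in the opposite direction. The argument uses anonymity to equalize identical orders, wLE at asks arbitrarily close to the initial price, and budgets twenty times the size of the pool.

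This leaves several ways out. A designer could run one batch per direction, break ties by public key, cap the size of orders, withhold a little of the pool's output, or accept a small loss in efficiency or in incentives. We ask: \emph{does any of these restore feasibility?}

\subsection{Our Results and Contributions}

The answer is negative in each case. All our impossibility results concern batches in which every order sells $Y$. Call an order with ask zero a \emph{market order}. Weak local efficiency forces market orders to be filled, so under exact settlement a batch that contains a market order of size $b$ receives at least $F(b)$ in total. We show that even this consequence is out of reach, with room to spare.

\begin{informal}[Theorem~\ref{thm:main}, informal]
There is an absolute constant $\eps_0>0$ such that the following holds for every pool with finite reserves. No deterministic, individually rational mechanism without subsidies, anonymous or not, can both
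\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item limit the gain from any deviation to an $\eps_0$ fraction of the pool's $X$ reserve, and
\item pay at least $(1-\eps_0)F(b)$ in total to every batch with a market order of size $b$.
\end{enumerate}
\end{informal}

This implies the impossibility theorem of~\cite{ZXS} (Fact~\ref{fact:reduction}). It drops anonymity and opposite-direction orders, and it replaces wLE and exact settlement together by the single requirement (ii). It also bears on mechanisms that withhold part of the pool's output, such as \textsf{Otter}~\cite{SZCL}. If such a mechanism is IC and fills market orders, then on some batch it must withhold a constant fraction of that output.

The theorem uses budgets that are large compared with the pool. Under wLE we can remove this feature too.

\begin{informal}[Theorem~\ref{thm:local}, informal]
Suppose all budgets are capped at $Q$, and a trade of size $Q$ has any price impact at all. Then no deterministic, individually rational mechanism with exact settlement satisfies IC and wLE.
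\end{informal}

For constant product, every $Q>0$ qualifies. Without a cap, IC and wLE are compatible if and only if the curve is linear.

\paragraph{Tightness.}
One might hope to prove the first theorem for every constant, and for all randomized mechanisms. Both strengthenings are false.
\begin{enumerate}[leftmargin=6mm,itemsep=3pt]
\item \emph{The constant.} For strictly concave curves, a deterministic, exactly IC mechanism achieves (ii) with the factor $1/2$ (Theorem~\ref{thm:half}).
\item \emph{Randomization.} The theorem extends to randomized mechanisms if a budget limits a user's expected sale (Corollary~\ref{cor:random}). Suppose instead that any chance of overspending is catastrophic. Then, for strictly concave curves, a randomized mechanism is IC and individually rational in expectation, always settles exactly, and with probability $1-\eps$ satisfies wLE for all asks below the initial price (Theorem~\ref{thm:lottery}).
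\end{enumerate}
We do not determine the best $\eps_0$, and our proof gives no explicit value. Our deviations use up to $1/\eps_0$ identities in the first theorem and arbitrarily many in the second, whereas the buyback of~\cite{ZXS} uses three. We also leave open whether $\eps=0$ is attainable in the second item. Corollary~\ref{cor:random} shows that it is not, unless the pool's final state is itself random.

\subsection{Additional Related Work}

\paragraph{Impossibility results for AMMs.}
Li, Shi, and Zhang~\cite{LSZ} show that IC is incompatible with full local efficiency, and with the combination of wLE and uniform pricing. Shi, Zhang, Chung, and Li~\cite{SZCL} rule out nontrivial IC mechanisms when block space is finite and the builder can censor. Zhang, Li, Shi, Zhang, Xia, and Han~\cite{ZLS} prove a one-sided impossibility that needs no Sybil identities. It assumes weak Pareto optimality, which is stronger than wLE. Peng~\cite{Peng} bounds the volume of randomized IC mechanisms under uniform pricing. We assume neither censorship, nor Pareto optimality, nor uniform prices.

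\paragraph{Sybil-proof auctions.}
Our proof builds on Pan, Mazorra, Schlegel, and Mamageishvili~\cite{PMSM}. They show that, without budgets, the second-price auction is the only symmetric, non-wasteful, truthful, and Sybil-proof way to sell one good. They bound a bidder's utility from below using many copies of a bid, and then average over pairs of values to show that the bound is tight. Lemmas~\ref{lem:flood} and~\ref{lem:cap} adapt these two ideas to budgets, a curved supply, and mechanisms without symmetry. Their theorem is a characterization; our contradiction comes from the budgets.

\paragraph{Auctions with budgets.}
Dobzinski, Lavi, and Nisan~\cite{DLN} show that private budgets preclude deterministic truthful auctions that are Pareto optimal. Bhattacharya, Conitzer, Munagala, and Xia~\cite{BCMX} circumvent this by charging the whole declared budget with positive probability. Theorem~\ref{thm:lottery} uses their idea; the added difficulty is to stay on a concave curve. The mechanism of Theorem~\ref{thm:half} is a price-oriented, rationing-free protocol in the sense of Yokoo~\cite{Yokoo}, up to ties.

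\section{Model}

We use the model of~\cite{ZXS}, restricted to orders that sell $Y$. The two-sided model returns in Section~\ref{sec:lottery}.

\subsection{The Pricing Curve}

The pool pays $F(t)$ units of $X$ for $t\ge0$ units of $Y$. The curve $F$ is continuous, strictly increasing, and concave, with $F(0)=0$ and a finite positive slope at $0$. We choose units so that $F'(0)=1$. The curve is \emph{bounded} if $K:=\sup F$ is finite, as it is for every curve in~\cite{ZXS}. Define
\[
a(t):=\frac{F(t)}{t},\qquad L:=\sup\{t\ge0:F(t)=t\}.
\]
The average price $a$ is continuous. It equals $1$ up to $L$ and decreases strictly beyond $L$.

\subsection{AMM Mechanism}

An \emph{order} consists of an ask $v\ge0$, a budget $q\ge0$, and a \emph{label} in $\mathbb N$. The label stands for everything else the mechanism may observe, such as a public key and a position in the block. We usually write just $(v,q)$. A \emph{market order} has $v=0$. A \emph{batch} is a finite set of orders with distinct labels.

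On a batch $S$, a mechanism takes $y_i\in[0,q_i]$ units of $Y$ from order $i$ and gives it $x_i\ge0$ units of $X$. The order is \emph{filled} if $y_i=q_i$. For $I\subseteq S$, let $x(I)$ and $y(I)$ be the sums over $I$. The \emph{volume} is $P:=y(S)$ and the \emph{payout} is $R:=x(S)$. The outcome may depend on the labels in any way.

\subsection{Strategy Space and Utility}

A user of type $(v,q)$ who sells $y\le q$ and receives $x$ has utility $x-vy$. Selling more than $q$ gives utility $-\infty$. Facing the orders $T$ of other users, a truthful user submits $(v,q)$ under a label that is unused in $T$. A strategic user may submit any finite set $D$ of orders with unused labels. It cannot remove or relabel the orders in $T$.

For randomized mechanisms, utility is taken in expectation. Budgets are \emph{soft} if a deviation only has to satisfy $\mathbb E[y(D)]\le q$, and \emph{hard} if it has to satisfy $y(D)\le q$ with probability one.

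\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=2pt]
\item \textbf{Individual rationality (IR).} Every order has $x_i\ge v_iy_i$.
\item \textbf{Settlement.} The mechanism has \emph{no deficit} if $R\le F(P)$ on every batch. It \emph{settles exactly} if equality always holds.
\item \textbf{Incentive compatibility.} The mechanism is \emph{$\delta$-IC} if, for all $T$, $(v,q)$, and $D$ as above with $y(D)\le q$ in the batch $T\cup D$, the utility $x(D)-v\,y(D)$ exceeds the truthful utility under any unused label by at most $\delta$. It is \emph{IC} if it is $0$-IC.
\item \textbf{Weak local efficiency.} Every unfilled order with $v_i\le1$ has $v_i\ge F'_+(P)$.
\item \textbf{Payout guarantee $\alpha$.} Every batch that contains a market order $(0,b)$ has $R\ge\alpha F(b)$.
\end{enumerate}

\begin{fact}\label{fact:reduction}
Suppose a deterministic mechanism in the model of~\cite{ZXS}, anonymous or not, satisfies individual rationality, pricing curve conformity, IC, and wLE as defined there. Then some mechanism in our sense is IR, IC, and wLE, settles exactly, and has payout guarantee $1$.
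\end{fact}
\begin{proof}
Fix a distinct identity for each label. Given a batch, let its orders arrive by increasing label, apply the ordering rule prescribed for an honest builder, and run the mechanism. The result is IR and wLE and settles exactly. A builder who also trades can submit $D$ and arrange the block as this procedure would on $T\cup D$, so the result is IC. Since $F'_+>0$, wLE fills every market order $(0,b)$, and then $R=F(P)\ge F(b)$.
\end{proof}

Fair sequencing escapes this reduction because it prevents a user from choosing an earlier label.

\section{Impossibility}

We now state the two results formally.

\begin{theorem}[Robust impossibility]\label{thm:main}
There is an integer $N$ such that, for every bounded curve, no deterministic mechanism is IR, has no deficit, is $(K/N)$-IC, and has payout guarantee $1-1/N$. This holds even if only the labels $1,\dots,N$ are available.
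\end{theorem}

\begin{theorem}[Small budgets]\label{thm:local}
Let $F$ be any curve, and let $F(Q)<Q$. No deterministic mechanism is IR, IC, and wLE and settles exactly, even if all true and declared budgets are at most $Q$.
\end{theorem}

If $F$ is linear, then filling every order with $v_i\le1$ at price $1$ has all the properties in Theorem~\ref{thm:local}. So nonlinearity is necessary.

\paragraph{Proof sketch.}
A user can flood the batch with copies of one order until they compete away their own surplus. The flood shuts out any order with a higher ask and buys the pool's whole output (Lemma~\ref{lem:flood}). These guarantees are so strong that they exhaust the pool. A counting argument then gives a \emph{price cap}: no single order of budget at most $q$ beats the price $a(q)$ against an order $(u,q)$ with $u<a(q)$ (Lemma~\ref{lem:cap}).

Two identical orders cannot both shut each other out. Hence, against a market order of size $s$, some market order of size $t$ well below $s$ obtains nearly the price $a(s)$ (Lemma~\ref{lem:entry}). Now let that smaller order face a user whose ask is just below $a(s)$. The price cap forces this user to sell at least $s$, at almost no profit. But the user could instead submit a small market order of its own and profit substantially.

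\subsection{Notation and Useful Observations}\label{sec:obs}

At a very large scale, a bounded curve looks constant. We prove Theorem~\ref{thm:main} by passing to this limit, and we treat the limit and Theorem~\ref{thm:local} together. Call a mechanism \emph{weakly IC} if it satisfies the IC inequality whenever either $y(D)<q$ or the declared budgets in $D$ sum to at most $q$. Sections~\ref{sec:obs}--\ref{sec:entry} assume an IR and weakly IC mechanism in one of two settings.

\begin{description}[itemsep=2pt]
\item[Curved setting.] $F$ is a pricing curve and budgets are at most $Q$, where $Q>L$. The mechanism settles exactly and fills market orders.
\item[Flat setting.] $F\equiv1$ on $[0,\infty)$, $a(t)=1/t$, $L=0$, and budgets are unrestricted (we write $Q=\infty$). The payout satisfies $R\le1$, with equality whenever the batch contains a market order with positive budget.
\end{description}

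In both settings $R\le F(P)$, and $a$ is continuous and strictly decreasing on $(L,\infty)$. Let $a_0$ be its limit at $L$, so that $a_0=1$ in the curved setting and $a_0=\infty$ in the flat one. For $s>L$, the concave function $F(t)-a(s)t$ is positive on $(0,s)$ and negative beyond $s$.

A user can resubmit its truthful order under another label. Its truthful utility against $T$ therefore does not depend on its label, and we denote it by $U(v,q\mid T)$. Also,
\begin{equation}\label{eq:mono}
\text{raising an order's ask, with all else fixed, cannot raise its receipt.}
\end{equation}
Indeed, let asks $u<v$ give outcomes $(x,y)$ and $(x',y')$. The two incentive constraints read $u(y-y')\le x-x'\le v(y-y')$, so $y\ge y'$ and $x\ge x'$.

For $0<s,t\le Q$, let $\phi(s,t)$ be the receipt of $(0,s)$ in a batch whose only other order is $(0,t)$. Each of the two receipts is the truthful utility of its owner, so it does not depend on the owner's label. The receipts sum to $F(s+t)$, so neither depends on either label. Thus
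\begin{equation}\label{eq:sum}
\phi(s,t)+\phi(t,s)=F(s+t),\qquad \phi(s,s)=\tfrac12F(2s).
\end{equation}
Suppose an order $(v,q)$ faces only $(0,t)$ and obtains $(x,y)$. A user of type $(0,s)$ can imitate it, and its owner can switch to a market order. This gives
\begin{align}
\phi(s,t)&\ge x &&\text{if $s>y$ or $s\ge q$},\label{eq:mimic}\\
x-vy&\ge\phi(r,t)-vr &&\text{if $0<r\le q$}.\label{eq:market}
\end{align}

\subsection{Flooding the Batch}

\begin{lemma}[Flooding]\label{lem:flood}
Let $L<q\le Q$, and let $j$ be an order with ask $w>a(q)$. For every $u\ge0$ and every $s\in(L,q]$ with $a(s)\le w$,
\[
U(u,q\mid\{j\})\ge F(s)-us.
\]
\end{lemma}
\begin{proof}
By continuity in $s$, we may assume that $s<q$ and $p:=a(s)<w$. Put $g(t):=F(t)-pt$. Choose $\sigma\in(0,s/2)$ so small that $g(q)<-p\sigma$, and let $m$ be a market order $(0,\sigma)$. A \emph{copy} is an order $(p,q)$.

Consider any batch $S$ made of copies and possibly $j$ and $m$. By IR, $F(P)\ge R\ge p(P-\sigma)$. Hence
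\begin{equation}\label{eq:volume}
g(P)\ge-p\sigma,\qquad\text{and so}\qquad P<q.
\end{equation}
A user of type $(p,q)$ can therefore afford any part of $S$. Write $e(I):=x(I)-p\,y(I)$ and $V(T):=U(p,q\mid T)$. Weak IC gives
\begin{equation}\label{eq:subset}
e(I)\le V(S\setminus I)\qquad\text{for every nonempty }I\subseteq S.
\end{equation}

\emph{Step 1: Enough copies remove all surplus.}
Fix $\eps\in(0,\sigma)$ with $4\eps<g(\sigma)$. Let $B$ be one of $\{j\}$, $\{m\}$, and $\{j,m\}$. Say that a finite set $T$ of copies \emph{saturates} $B$ if $V(B\cup T)\le\eps$.

Saturating sets exist, and they can avoid any finite set of labels. Indeed, in a batch of $B$ and $n$ copies, the utilities of the copies sum to at most $F(q)$. Some copy has utility at most $F(q)/n$, and for large $n$ the other copies saturate $B$.

If $T$ saturates $B$, then so does any set of copies $T'\supseteq T$. To see this, add one more copy $i$ to $B\cup T'$. Copies have nonnegative utility, so \eqref{eq:subset} gives
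\[
V(B\cup T')=e(\{i\})\le e\bigl((T'\setminus T)\cup\{i\}\bigr)\le V(B\cup T).
\]

\emph{Step 2: The deviation.}
By Step 1, there are disjoint nonempty sets $T_1,T_2$ of copies, each saturating all three choices of $B$. Let $S:=\{j,m\}\cup T_1\cup T_2$. By \eqref{eq:subset}, $e$ is at most $\eps$ on each of $\{j\}$, $\{m\}$, $T_1$, and $T_2$. Since $x_j\ge wy_j$, we obtain
\[
R-pP\le4\eps,\qquad y_j\le\frac{\eps}{w-p},\qquad x_j\le\eps+py_j.
\]
A user of type $(u,q)$ who faces $j$ can submit $S\setminus\{j\}$. It sells less than $q$, so
\[
U(u,q\mid\{j\})\ge R-x_j-uP.
\]

\emph{Step 3: The limit.}
Let $\sigma\to0$ along a sequence on which $P$ converges, say to $P^*$. Then $x_j\to0$, and \eqref{eq:volume} gives $P^*\le s$. In the flat setting $R=1=F(s)$, which finishes the proof.

In the curved setting, $P\ge\sigma$ because $m$ is filled, and $g(P)=R-pP\le4\eps<g(\sigma)$. For small $\sigma$, concavity gives $g\ge g(\sigma)$ on $[\sigma,s/2]$, so $P>s/2$. Thus $P^*\in[s/2,s]$ and $g(P^*)\le0$. This forces $P^*=s$, and hence $R\to F(s)$.
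\end{proof}

\subsection{A Price Cap}

Fix $q$ with $L<q\le Q$. For $a(q)<w<a_0$, let $c(w)\in(L,q)$ be the volume at which the average price is $w$. The flooding guarantee leaves little for an order with a higher ask.

\begin{lemma}[What the higher ask can receive]\label{lem:room}
Let $a(q)<w<a_0$ and $c=c(w)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item In a batch $\{(u,q),(w,q)\}$ with $u<w$ and respective outcomes $(x,y)$ and $(x',y')$, we have $x'\le\max\{F(c)-x,\,0\}$.
\item In the curved setting, an order with budget $q$ that faces only $(w,q)$ receives at most as much $X$ as it sells $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $y\ge c$. Lemma~\ref{lem:flood} with $s=y$ gives $x\ge F(y)$, so
\[
wy'\le x'\le F(y+y')-F(y)\le a(y+y')\,y'.
\]
If $y'>0$, then $a(y+y')<w$, which is impossible. So $y'=x'=0$.

Suppose $y<c$. Lemma~\ref{lem:flood} with $s=c$ gives $x-uy\ge(w-u)c$, and hence $x>wy$. Then $F(P)\ge x+x'>wP$. So $P<c$ and $x+x'\le F(c)$.

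(b) In a batch $\{(w,q),(1,q)\}$, IR gives $P\le c<q$. By Lemma~\ref{lem:flood}, the first order has utility at least $F(s)-ws$ for every $s\in(L,q]$. This extends to every $s\in[0,q]$, because the bound is continuous and increases on $[0,L]$. The two utilities sum to at most $F(P)-wP$, so the second order has utility zero. Its owner could submit any order with budget $q$, and the claim follows.
\end{proof}

\begin{lemma}[Price cap]\label{lem:cap}
Let $L<q\le Q$ and $u<a(q)$. An order with budget at most $q$ that faces only $(u,q)$ obtains an outcome with $x\le a(q)\,y$.
\end{lemma}
\begin{proof}
Call the label of $(u,q)$ label $1$, and call the other one label $2$. It suffices to show that a user of type $(a(q),q)$ has utility zero against $(u,q)$, since that user could submit the order in question. We count on a grid, so that no measurability assumption is needed.

Fix a large integer $n$, and set
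\[
\lambda_0:=\frac1{a_0}\in\{0,1\},\qquad \delta:=\frac1n\Bigl(\frac1{a(q)}-\lambda_0\Bigr),\qquad \lambda_h:=\lambda_0+h\delta .
\]
For $k\in\{1,2\}$ and $h,l\ge1$, consider the batch in which label $k$ bids $(1/\lambda_h,q)$ and the other label bids $(1/\lambda_l,q)$. Let $(x_k(h,l),y_k(h,l))$ be the outcome of label $k$. Its utility in units of $Y$ is $W_k(h,l):=\lambda_hx_k(h,l)-y_k(h,l)$. For $h\ge2$, the type with index $h-1$ can report index $h$, so
\begin{equation}\label{eq:step}
W_k(h,l)\le W_k(h-1,l)+\delta\,x_k(h,l).
\end{equation}
For $1\le l<n$, put $c_l:=c(1/\lambda_l)$ and $F_l:=F(c_l)=c_l/\lambda_l$. For $h>l$, define the \emph{shortfall}
\[
d_k(h,l):=\max\{F_l-x_k(h,l),\,0\}.
\]

\emph{Step 1: Utility at a tie covers all later shortfalls.}
Fix $l<n$. By \eqref{eq:mono}, $d_k(h,l)$ is nonincreasing in $h$. For any $H$ with $d_k(H,l)>0$, Lemma~\ref{lem:flood} with $s=c_l$ and \eqref{eq:step} give
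\[
(H-l)\,\delta F_l=\lambda_HF_l-c_l\le W_k(H,l)\le W_k(l,l)+\delta\sum_{h=l+1}^H\bigl(F_l-d_k(h,l)\bigr).
\]
Therefore $\sum_{h>l}d_k(h,l)\le W_k(l,l)/\delta$.

\emph{Step 2: Utility at a tie comes from earlier shortfalls.}
We have $\lambda_0x_k(1,l)\le y_k(1,l)$. This is trivial in the flat setting and is Lemma~\ref{lem:room}(b) in the curved one. So $W_k(1,l)\le\delta x_k(1,l)$. Now \eqref{eq:step} and Lemma~\ref{lem:room}(a) give
\[
\frac{W_k(l,l)}{\delta}\le\sum_{h=1}^{l}x_k(h,l)\le F(2q)+\sum_{h<l}d_{3-k}(l,h).
\]
Combine this with Step 1, and sum over $k\in\{1,2\}$ and $l<n$. Every shortfall with both indices below $n$ appears once on each side and cancels. What remains is
\begin{equation}\label{eq:count}
\sum_{k}\ \sum_{l<n}\ \sum_{h\ge n}d_k(h,l)\le2nF(2q).
\end{equation}

\emph{Step 3: A violation creates too many shortfalls.}
Suppose type $(a(q),q)$ has utility $2\kappa>0$ against $(u,q)$. Let $J$ be the interval of asks $w$ with $a(q)<w<\min\{a_0,\,a(q)+\kappa/q\}$. For $w\in J$, type $(w,q)$ has utility at least $\kappa$ against $(u,q)$, because it can report $(a(q),q)$. So it receives at least $\kappa$. By Lemma~\ref{lem:room}(a), label $1$ then receives at most $F(c(w))-\kappa$. By \eqref{eq:mono}, this remains true if label $1$ raises its ask.

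Hence $d_1(h,l)\ge\kappa$ whenever $1/\lambda_l\in J$ and $u\le1/\lambda_h\le a(q)$. These two ranges do not depend on $n$, so there are $\Omega(n^2)$ such pairs, all with $l<n\le h$. This contradicts \eqref{eq:count} for large $n$.
\end{proof}

\subsection{Entry against a Market Order}\label{sec:entry}

\begin{lemma}[Entry]\label{lem:entry}
Let $L<s\le Q$ and $s<z<2s$. There is a number $\xi$ with
\[
0<\bigl(a(s)-a(z)\bigr)\Bigl(s-\frac z2\Bigr)\le\xi\le\frac{F(2s)}2
\]
such that $\phi(t,s)\ge\xi$ whenever $\xi/a(z)<t\le Q$.
\end{lemma}
\begin{proof}
Put $w:=a(z)<a(s)$, and consider a truthful batch of two orders $(w,s)$. By IR, $F(P)\ge wP$, so $P\le z$. One of the two users therefore sells at most $z/2$. By Lemma~\ref{lem:cap} with $q=s$, its utility is at most $(a(s)-w)z/2$.

Let this user switch to $(0,s)$. It cannot gain, so it receives at most $ws+(a(s)-w)z/2$. The payout of the new batch is at least $F(s)=a(s)s$. The receipt $\xi$ of the remaining order $(w,s)$ is thus at least $(a(s)-w)(s-z/2)$.

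That order has budget $s$, so \eqref{eq:mimic} and \eqref{eq:sum} give $\xi\le\phi(s,s)=F(2s)/2$. By IR it sells at most $\xi/w$, so \eqref{eq:mimic} also gives the last claim.
\end{proof}

\subsection{The Contradiction}

\begin{proposition}\label{prop:flat}
No IR and weakly IC mechanism exists in the flat setting.
\end{proposition}
\begin{proof}
Let $\eta:=1/200$. Lemma~\ref{lem:entry} with $s=1$ and $z=1+\eta$ gives some $\xi\in(0,1/2]$. Put
\[
t:=(1+2\eta)\,\xi,\qquad q:=1+3\eta,\qquad u:=\frac1{1+4\eta}.
\]
Then $\phi(t,1)\ge\xi$, and so $\phi(1,t)\le1-\xi$. Consider the truthful batch $\{(u,q),(0,t)\}$, and let $(x,y)$ be the outcome of $(u,q)$.

By Lemma~\ref{lem:cap}, the market order receives at most $t/q<\xi$. Hence $x>1-\xi\ge\phi(1,t)$, and \eqref{eq:mimic} forces $y\ge1$. Therefore
\[
x-uy\le1-u=\frac1{51}.
\]

Now apply Lemma~\ref{lem:entry} with $s=t$ and $z=3t/2$. It gives $\xi'\in[1/12,1/2]$ such that $\phi(r,t)\ge\xi'$ for all $r>3t\xi'/2$. This threshold is below $q$, and $ut\le\xi\le1/2$. Letting $r$ decrease to the threshold in \eqref{eq:market}, we get
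\[
x-uy\ge\xi'\Bigl(1-\frac{3ut}2\Bigr)\ge\frac{\xi'}4\ge\frac1{48}.
\]
The two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for every $N$ there are a bounded curve $F_N$ and a mechanism $M_N$ on the labels $1,\dots,N$ with the stated properties. These properties are invariant under changes of units, and they do not refer to the normalization $F'(0)=1$. Rescale $X$ so that $\sup F_N=1$, and then rescale $Y$ so that $F_N(1/N)\ge1-1/N$.

Fix a nonprincipal ultrafilter on the integers. On any given batch, $M_N$ is defined for all large $N$, and its outcome lies in the compact set $\prod_i\bigl([0,1]\times[0,q_i]\bigr)$. Let $M$ output the limit of these outcomes along the ultrafilter.

The mechanism $M$ is IR and has $R\le1$. If the batch contains a market order $(0,b)$ with $b>0$, then $(1-1/N)F_N(b)\to1$, so $R=1$. Finally, consider a deviation $D$ that has $y(D)<q$ under $M$, or whose declared budgets sum to at most $q$. It respects the budget $q$ under $M_N$ for all $N$ in some member of the ultrafilter, and it gains at most $1/N$ there. So it gains nothing under $M$. Thus $M$ is weakly IC, contradicting Proposition~\ref{prop:flat}.
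\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have $Q>L$, and wLE fills market orders. So we are in the curved setting.

\emph{Step 1: $\phi$ is nonincreasing in its second argument.}
Let $0<r'<r\le Q$, $0<t\le Q$, and $v<F'_+(r+t)$. By wLE, the order $(v,r)$ is filled against $(0,t)$. Then \eqref{eq:mimic} and \eqref{eq:market} give $\phi(r,t)-\phi(r',t)\ge v(r-r')$. Let $v$ increase to $F'_+(r+t)$, and sum the resulting inequality over ever finer partitions of $[r',r]$. This yields
\[
\phi(r,t)-\phi(r',t)\ge F(r+t)-F(r'+t).
\]
By \eqref{eq:sum}, this says $\phi(t,r)\le\phi(t,r')$. In particular, for all $0<r,t\le Q$,
\begin{equation}\label{eq:alone}
\phi(r,t)\le\lim_{t'\downarrow0}\phi(r,t')\le F(r).
\end{equation}

\emph{Step 2: A fixed profit.}
Fix $s\in(L,Q)$. Since $F(2s)<2s\,a(s)$, we can pick $b\in(L,s)$ with $F(2s)<2b\,a(s)$. Apply Lemma~\ref{lem:entry} to $b$ and some $\bar z$ with $b<\bar z<\min\{s,2b\}$, and call the result $\bar\xi$. We have $\bar\xi/a(\bar z)\le b\,a(2b)/a(\bar z)<b$, and $a(s)<a(\bar z)$. So any $\bar r$ slightly above $\bar\xi/a(\bar z)$ satisfies $\bar r<b$ and
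\[
\kappa:=\phi(\bar r,b)-a(s)\,\bar r>0 .
\]

\emph{Step 3: The contradiction.}
Choose $q\in(s,\min\{Q,2s\})$ and $u<a(q)$, with $q$ so close to $s$ and $u$ so close to $a(s)$ that
\[
F(2s)<2b\,a(q)\qquad\text{and}\qquad F(q)-us<\kappa .
\]
Apply Lemma~\ref{lem:entry} to $s$ and some $z\in(s,q)$, and pick $t$ with $\xi/a(z)<t<\xi/a(q)$. Then $t<b$ and $\phi(t,s)\ge\xi>a(q)\,t$.

In the truthful batch $\{(u,q),(0,t)\}$, let $(x,y)$ be the outcome of $(u,q)$. By Lemma~\ref{lem:cap}, the receipt $F(y+t)-x$ of the market order is at most $a(q)\,t$. Suppose $y<s$. For $r\in(y,s)$, Step 1, \eqref{eq:sum}, and \eqref{eq:mimic} give
\[
\phi(t,s)\le\phi(t,r)=F(r+t)-\phi(r,t)\le F(r+t)-x .
\]
Letting $r\downarrow y$ yields $\phi(t,s)\le a(q)\,t$, which is false. So $y\ge s$.

By \eqref{eq:mimic} and \eqref{eq:alone}, $x\le F(q)$, and hence $x-uy\le F(q)-us<\kappa$. On the other hand, \eqref{eq:market} and Step 1 give
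\[
x-uy\ge\phi(\bar r,t)-u\bar r\ge\phi(\bar r,b)-a(s)\,\bar r=\kappa .\qedhere
\]
\end{proof}

\begin{corollary}[Randomized mechanisms]\label{cor:random}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item With soft budgets, Theorem~\ref{thm:main} holds for randomized mechanisms, even if each property is required only in expectation.
\item With hard budgets, Theorem~\ref{thm:local} holds for randomized mechanisms whose volume $P$ is a deterministic function of the batch. Here IR and IC are required only in expectation.
\end{enumerate}
\end{corollary}
\begin{proof}
Replace each outcome by its expectation. In (a), the resulting deterministic mechanism has no deficit by Jensen's inequality, and it inherits the other properties directly.

In (b), it is IR and wLE and settles exactly. The proof of Theorem~\ref{thm:local} uses three kinds of deviations:
\begin{itemize}[itemsep=0pt]
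\item a single order whose declared budget is at most the true one;
\item part of a batch with $P<q$, in Lemma~\ref{lem:flood};
\item a single order facing a market order $(0,t)$, in \eqref{eq:mimic}; this order sells exactly $P-t$.
\end{itemize}
Since $P$ is deterministic, each of them respects the true budget with probability one.
\end{proof}

\section{Feasibility Results}

We now show that Theorem~\ref{thm:main} fails for the payout guarantee $1/2$, and that it fails for randomized mechanisms with hard budgets. Throughout this section, $F$ is bounded and strictly concave. We set $a(0):=1$, so $a$ is continuous and strictly decreasing on $[0,\infty)$.

\subsection{Half the Payout: A Menu Mechanism}

Each order chooses from a menu that depends only on the other orders. For a set $I$ of orders and a \emph{depth} $c\ge0$, let
\[
B_I(c):=\sum_{i\in I:\ v_i<a(c)}q_i .
\]
This is a nonincreasing, right-continuous step function of $c$. The \emph{menu against $T$} consists of the pairs $(c,r)$ with
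\[
B_T(c)\le c/2,\qquad 0\le r\le c-B_T(c).
\]
The pair $(c,r)$ sells $r$ units at price $a(c)$. The menu is a closed set.

\paragraph{The mechanism.}
On a batch $S$, let $c^*$ be the least $c$ with $B_S(c)\le c/2$. Let $\mu_i$ be the largest value of $(a(c)-v_i)\,r$ over the menu against $S\setminus\{i\}$, subject to $r\le q_i$. This maximum is attained at a depth $c\le c^*$. Indeed, if $v_i<a(c^*)$, then $(c^*,q_i)$ is on the menu and is at least as good as every deeper pair. Otherwise no deeper pair has positive utility.
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item Each order with $\mu_i>0$ trades a maximizing pair $(c_i,r_i)$ with $c_i\le c^*$.
\item The orders with $\mu_i=0$ and $v_i=a(c^*)$ sell at depth $c^*$, in label order, until they have sold $c^*/2$ in total or are all filled.
\end{enumerate}
The remaining orders do not trade. Every order thus has utility $\mu_i\ge0$.

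\begin{theorem}\label{thm:half}
The menu mechanism is IR and IC, has no deficit, fills market orders, and has payout guarantee $1/2$.
\end{theorem}
\begin{proof}
Let $I\subseteq S$ contain an order that trades, and let $c$ be the least depth at which a member of $I$ trades. Then $x(I)\le a(c)\,y(I)$. We claim that $(c,y(I))$ is on the menu against $S\setminus I$.

Suppose $c<c^*$, and let $i\in I$ trade at depth $c$. Then $B_{S\setminus I}(c)\le B_{S\setminus\{i\}}(c)\le c/2$. Every other trading member of $I$ has an ask below $a(c)$, so
\[
y(I)\le c-B_{S\setminus\{i\}}(c)+B_{I\setminus\{i\}}(c)=c-B_{S\setminus I}(c).
\]
Suppose $c=c^*$. Then $B_{S\setminus I}(c^*)\le c^*/2$. The members of $I$ sell at most $B_I(c^*)\le c^*/2-B_{S\setminus I}(c^*)$ in the first step and at most $c^*/2$ in the second. This proves the claim.

By the claim, any deviation within the true budget is matched by a pair on the truthful order's menu. So the mechanism is IC. Taking $I=S$ gives $P\le c$, and hence $R\le a(c)P\le F(P)$.

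An order $i$ that is left unfilled in the first step sells $r_i=c_i-B_{S\setminus\{i\}}(c_i)$ and receives $F(c_i)-a(c_i)B_{S\setminus\{i\}}(c_i)$. A slightly larger depth would increase this receipt, so $i$ is not a market order. Thus market orders are filled.

Finally, let $S$ contain a market order $(0,b)$ with $b>0$. It is counted at every depth, so $c^*\ge2b$. If some order $i$ is left unfilled in the first step, then $c_i\ge2b$ and $r_i\ge c_i/2$. This order alone receives at least $F(2b)/2$. Otherwise, note that the orders with asks at most $a(c^*)$ have total budget at least $c^*/2$, by the minimality of $c^*$. The two steps then give $P\ge c^*/2$, at prices of at least $a(c^*)$. So $R\ge F(c^*)/2\ge F(2b)/2\ge F(b)/2$.
\end{proof}

\subsection{Hard Budgets: A Lottery Mechanism}\label{sec:lottery}

This construction works in the full two-sided model of~\cite{ZXS}. There the curve extends to an interval $(-\hat y,\infty)$, on which we assume strict concavity, and it tends to $-\infty$ at $-\hat y$. Orders may sell either token, and an order that sells $X$ states its ask in $Y$ per unit of $X$. Exact settlement means that the pool pays out a net $F(z)$ units of $X$ when it takes in a net $z$ units of $Y$. Users may submit orders in both directions. Utility is linear in the net trade, except that it is $-\infty$ if the user's net sale exceeds its budget, or if the user gains the token it came to sell while losing the other.

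We use the two-sided \emph{proportional hand-in-hand} mechanism of~\cite[Section~4.2]{ZXS}. It has the following properties.
\begin{enumerate}[label=(H\arabic*),leftmargin=12mm,itemsep=1pt]
\item It is anonymous, ignores the ordering of the batch, is IR and wLE, and settles exactly. It is IC against all deviations whose declared budgets in the user's true direction sum to at most the true budget~\cite[Theorem~14]{ZXS}.
\item No order receives more than it spends, at the initial price $1$~\cite[proof of Lemma~10]{ZXS}.
\item If all asks are below $1$ and all budgets are positive, then every order spends and receives a positive amount. In that case $z=0$ exactly when the two sides have equal total budgets, and then every order is filled at price $1$.
\end{enumerate}
Property (H3) follows from the definition. The side with the smaller total budget is filled at price $1$. The orders on the other side share each marginal trade in proportion to their budgets, until the marginal price falls below their asks or their budgets run out.

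Let $M_0$ discard the orders that have ask at least $1$ or budget zero, and run this mechanism on the rest. Then $M_0$ keeps the incentive guarantee in (H1). Discarded orders have no effect, and by (H2) a user with value at least $1$ cannot obtain positive utility.

\begin{theorem}\label{thm:lottery}
For every $\eps\in(0,1)$, there is an anonymous randomized mechanism that always settles exactly and is IR and IC in expectation, with hard budgets and unrestricted two-sided deviations. With probability at least $1-\eps$, its outcome is IR and satisfies the wLE condition for every order with ask below $1$.
\end{theorem}

On one-sided batches, this mechanism has expected payout guarantee $1-\eps$. So Corollary~\ref{cor:random}(a) is false for hard budgets.

\begin{proof}
Let $\beta:=\eps/2$. Let $o$ be the outcome of $M_0$, viewed as a vector of amounts spent and received, and let $z$ be its net pool input. We construct a lottery with mean $(1-\beta)\,o$. If $z=0$, output $o$ with probability $1-\beta$, and no trade otherwise.

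\emph{The lottery for $z\ne0$.}
Let $o_Y$ be the outcome in which all retained sell-$Y$ orders are filled against the pool and share its output in proportion to their budgets, while nobody else trades. Define $o_X$ symmetrically. Their pool inputs satisfy $z_X\le0\le z_Y$. For a small $\delta>0$ and some $\pi\in[\beta-\delta,\,2\beta-2\delta]$, put
\[
o_*:=\frac{\beta\,o-\delta\,o_Y-\delta\,o_X}{\pi}.
\]
Output $o$ with probability $1-2\beta$, each of $o_Y$ and $o_X$ with probability $\delta$, and $o_*$ with probability $\pi$. With the remaining probability, nobody trades. The mean is $(1-\beta)\,o$.

We check that $o_*$ is a valid outcome. By (H3), its entries are nonnegative for small $\delta$. An order with budget $q_i$ spends at most $(\beta-\delta)q_i/\pi\le q_i$. Exact settlement requires $\pi F(\zeta/\pi)=\chi$, where
\[
\zeta:=\beta z-\delta(z_Y+z_X),\qquad \chi:=\beta F(z)-\delta\bigl(F(z_Y)+F(z_X)\bigr).
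\]
For small $\delta$, the point $\zeta/\pi$ is in the domain of $F$ over the whole range of $\pi$. Since $z_X\le0\le z_Y$, concavity gives $F(z_Y)+F(z_X)\le F(z_Y+z_X)$. At $\pi=\beta-\delta$, Jensen's inequality therefore yields
\[
\pi F(\zeta/\pi)\le\beta F(z)-\delta F(z_Y+z_X)\le\chi .
\]
At $\pi=2\beta-2\delta$, the difference $\pi F(\zeta/\pi)-\chi$ tends to $2\beta F(z/2)-\beta F(z)$ as $\delta\to0$. This limit is positive by strict concavity. So for small $\delta$, the intermediate value theorem provides a suitable $\pi$. We choose $\delta$ and $\pi$ as functions of the multiset of reports.

\emph{Incentives.}
Fix a user who sells $Y$ and has true budget $q$; the other direction is symmetric. Truthful reporting never has utility $-\infty$, so its expected utility is $1-\beta$ times its utility under $M_0$. The same identity holds for every deviation with finite expected utility. It suffices to show that such a deviation is unprofitable under $M_0$.

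If the deviation leads to $z\ne0$, then $o_Y$ occurs with positive probability. In $o_Y$, the user's net sale is the total declared budget of its retained sell-$Y$ orders. This total is therefore at most $q$, and (H1) applies.

If the deviation leads to $z=0$, then by (H3) the user makes a net sale of some amount $r$ at price $1$. Finite utility gives $0\le r\le q$. The single order $(0,r)$ also balances the two sides and gives the same net trade, so (H1) applies again. The mechanism ignores the ordering of the batch, so the argument covers builders as well.

Finally, $o$ is output with probability at least $1-\eps$. It is IR, and it satisfies the wLE condition for all orders with ask below $1$.
\end{proof}

\begin{thebibliography}{PMSM24}

\bibitem[BCMX10]{BCMX}
Sayan Bhattacharya, Vincent Conitzer, Kamesh Munagala, and Lirong Xia.
Incentive compatible budget elicitation in multi-unit auctions.
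In \emph{SODA}, 2010. arXiv:0904.3501.

\bibitem[CWS24]{CWS}
T-H. Hubert Chan, Ke Wu, and Elaine Shi.
Mechanism design for automated market makers.
arXiv:2402.09357, 2024.

\bibitem[DLN12]{DLN}
Shahar Dobzinski, Ron Lavi, and Noam Nisan.
Multi-unit auctions with budget limits.
\emph{Games and Economic Behavior}, 74:486--503, 2012.

\bibitem[LSZ26]{LSZ}
Yuhao Li, Elaine Shi, and Mengqian Zhang.
A trilemma in AMM mechanism design.
arXiv:2605.27602, 2026.

\bibitem[Pen26]{Peng}
Zhike Peng.
Uniform-price mechanism design for automated market makers.
arXiv:2610.23547, 2026.

\bibitem[PMSM24]{PMSM}
Minghao Pan, Bruno Mazorra, Christoph Schlegel, and Akaki Mamageishvili.
On Sybil-proof mechanisms.
arXiv:2407.14485, 2024.

\bibitem[SZCL26]{SZCL}
Elaine Shi, Mengqian Zhang, Hao Chung, and Yuhao Li.
Otter: A provably MEV-resilient automated market maker via surplus redistribution.
arXiv:2609.03474, 2026.

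\bibitem[Yok03]{Yokoo}
Makoto Yokoo.
Characterization of strategy/false-name proof combinatorial auction protocols: Price-oriented, rationing-free protocol.
In \emph{IJCAI}, 2003.

\bibitem[ZLS+26]{ZLS}
Chengkai Zhang, Yuhao Li, Elaine Shi, Mengqian Zhang, Lirong Xia, and Qishen Han.
Sybil-proofness of generalized adaptive clinching and implications for blockchain mechanism design.
arXiv:2610.36629, 2026.

\bibitem[ZXS+26]{ZXS}
Chengkai Zhang, Lirong Xia, Elaine Shi, Mengqian Zhang, Qishen Han, and Yuhao Li.
Tight characterizations of AMM mechanism design under weak efficiency.
arXiv:2610.36635, 2026.

\end{thebibliography}

\end{document}
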